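\documentclass[english]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Burn}{\mathbb{A}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\too}{\longrightarrow}
\newcommand{\qin}{\quad\in\quad}

\title{Chromatic Burnside Rings via Cardinalities}
\author{Claude}
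\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Using the redshift formula for higher semiadditive cardinalities, we show that the $K(n)$-local analogue of the Segal conjecture fails at every prime and every height $n \ge 2$. The map from the Burnside ring of a finite $p$-group $G$ to $\pi_0(\Sph_{K(n)}^{BG})$ need not be surjective modulo nilpotents, even up to a fixed power of $p$.
    For odd $p$ and $G = C_p^r$, it is surjective modulo nilpotents exactly when $r \le n+1$.
    We also compute the reduced target for all abelian $G$ when $p$ is large compared to $n$.
\end{abstract}

\section{Introduction}

A finite set with an action of a finite group $G$ is the same thing as a finite cover of $BG$. Counting the sheets of the cover in the sphere spectrum produces a stable cohomotopy class of $BG$, and the Segal conjecture, proved by Carlsson \cite{Car84}, says that essentially every class arises this way. For a $p$-group $G$ it is an isomorphism
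\[
    \Burn(G) \simeq \pi_0(\Sph_p^{BG}),
\]
where $\Burn(G)$ is the Burnside ring of finite $G$-sets, tensored with $\ZZ_p$. The left hand side is very concrete, since a virtual $G$-set $X$ is determined by its \textit{marks} $|X^H|$ for $H \le G$.

It is natural to ask what remains of this at a single chromatic height. The ring $\pi_0(\Sph_{K(n)}^{BG})$ can have nilpotent elements, and these are out of reach in general already for the trivial group. We therefore discard them and consider the \textit{chromatic Burnside ring}, with its comparison map:
\[
    \sigma_n \colon \Burn(G) \too \Burn_n(G) := \pi_0(\Sph_{K(n)}^{BG})/\mathrm{nil}.
\]
What is lost in passing to height $n$ is well understood. By the character theory of Hopkins--Kuhn--Ravenel \cite{HKR00}, a virtual $G$-set vanishes in the rationalized Lubin--Tate cohomology $E_n^0(BG)[1/p]$ exactly when its marks vanish on the abelian subgroups of rank at most $n$ (see also \cite{Szy13}). The other half of the problem, which we call the \textit{$K(n)$-local Segal conjecture}, is whether $\sigma_n$ is surjective. In height $1$ this is a classical theorem in disguise:

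\begin{example}[{\cite{Rit72, Seg72}, cf.\ \cite{Szy13, BGS22}}]\label{height-one}
    Let $p$ be odd. The ring $\Burn_1(G)$ embeds into the part of $R(G) \otimes \ZZ_p$ fixed by the invertible Adams operations, which is spanned by the rational representations. By a theorem of Ritter and Segal, every rational representation of a $p$-group is a virtual permutation representation. Hence $\sigma_1$ is surjective for every $p$-group $G$.
\end{example}

For $n \ge 2$ we know of no answer in the literature. There is, however, a supply of test cases. By \cite{HL13} and \cite{CSY22}, the $K(n)$-local and $T(n)$-local categories are $\infty$-semiadditive, so one can count the fibers of any map $f \colon Y \to BG$ of $\pi$-finite spaces, and not only of a cover. This gives a \textit{relative cardinality}
\[
    |f| := \int_f 1 \qin \pi_0(\Sph_{T(n)}^{BG}).
\]
When $G$ is trivial, these elements can have a non-zero nilpotent part \cite{CY21}, but their images in $\Burn_n(G) = \ZZ_p$ are just numbers. In height $1$ and for odd $p$, they give nothing new for any $G$ by Example~\ref{height-one}. Our main result is that in higher heights they do, and by an arbitrarily wide margin.

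\begin{theorem}\label{unbounded}
    Let $p$ be any prime and let $n \ge 2$. For every $N \ge 0$ there are a finite abelian $p$-group $G$ and a map of $\pi$-finite $p$-spaces $f \colon Y \to BG$, such that the image of $p^N|f|$ in $\Burn_n(G)$ does not belong to the image of $\sigma_n$.
\end{theorem}

In particular, the $K(n)$-local Segal conjecture is false for all $n \ge 2$, and so is its $T(n)$-local variant. The space $Y$ in the theorem is the classifying space of a large Heisenberg group. Using spaces with higher homotopy groups, we can also locate the exact point at which the failure begins:

\begin{theorem}\label{threshold}
    Let $p$ be odd and let $n \ge 2$. The map $\sigma_n \colon \Burn(C_p^r) \to \Burn_n(C_p^r)$ is surjective if and only if $r \le n+1$. The ``if'' direction holds for $p=2$ as well.
\end{theorem}

\begin{example}
    For odd $p$, the projection of an extraspecial group of order $p^5$ onto $C_p^4$ has a relative cardinality in height $2$ whose mark on a subgroup of rank at most $2$ is $p$ if the subgroup is isotropic for the commutator pairing, and $0$ otherwise. No virtual $C_p^4$-set has these marks.
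\end{example}

It remains to say what should replace the Burnside ring. For a finite abelian $p$-group $G$, let $\Ch_n(G)$ be the ring of $\ZZ_p$-valued functions $\varphi$ on the set of subgroups of rank at most $n$, with the following property: for every subgroup $B$ of rank at most $n-1$, the function
\[
    g \longmapsto \varphi(\langle B, g\rangle)
\]
is a $\ZZ_p$-linear combination of characters $G \to \overline{\QQ}_p^\times$. Informally, $\varphi$ is a function of $n$ group elements which is an ordinary character in each variable separately.

\begin{theorem}\label{generic}
    Let $G$ be a finite abelian $p$-group and let $n \ge 1$. Taking marks extends to an embedding
    \[
        \Burn_n(G) \subseteq \Ch_n(G),
    \]
    which is an equality if $p$ is odd and $2p-2 > n^2$.
\end{theorem}

The idea behind Theorems~\ref{unbounded} and~\ref{threshold} is that of Ben-Moshe, Carmeli, Schlank and Yanovski \cite{BMCSY24}, who compute cardinalities by categorifying them one height down. By higher descent \cite{BMCSY25}, the cardinality of a $\pi$-finite $p$-space $Y$ in $L_{T(n)}K(E_{n-1})$ is the class of the dualizable $K(n-1)$-local module $Y \otimes E_{n-1}$. Combining this with redshift, they show that
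\begin{equation}\label{redshift}
    |Y|_{E_n} = \dim(Y \otimes E_{n-1}) = |L^nY|,
\end{equation}
where the right hand side is the homotopy cardinality of the $n$-fold free loop space.

We read this in families over $BG$. The counterpart of $|f|$ in height $n-1$ is then a \textit{representation} $V_f$ of $G$, namely the $E_{n-1}$-homology of the fiber of $f$, and integration over $BH$ corresponds to taking $H$-orbits. Finite covers correspond to permutation representations. Thus, deciding whether $|f|$ comes from the Burnside ring is an instance of the Ritter--Segal problem with $E_{n-1}$ in place of $\QQ$, and \eqref{redshift} turns it into a question about maps out of tori. For suitable $f$, the marks that come out are built from bicharacters, such as $(x,y) \mapsto \zeta^{x \cdot y}$. The marks of an orbit $G/K$ are instead products of functions of one variable, and we tell the two apart by the $p$-adic size of their iterated differences. The argument applies equally on the categorical side:

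\begin{cor}\label{ritter-segal}
    For every $m \ge 1$ and $N \ge 0$, there are a finite abelian $p$-group $G$ and a $\pi$-finite $p$-space $F$ with a $G$-action, such that
    \[
        p^N [L_{K(m)}(F \otimes E_m)] \qin K_0(\Fun(BG, \Perf(E_m)))
    \]
    is not the class of a virtual permutation representation.
\end{cor}

\begin{rem}
    Transfers along arbitrary homomorphisms of finite groups, and their characters, were studied in \cite{Str00, Gan06}. The mark formula of Proposition~\ref{averages} can also be deduced from Lurie's tempered ambidexterity \cite{Lur19}. The new point here is the comparison of these marks with the Burnside ring.
\end{rem}

\begin{rem}
    We do not determine $\Burn_n(G)$ for non-abelian $G$, nor whether the inclusion in Theorem~\ref{generic} can be strict at small primes. We also do not know the analogue of the threshold in Theorem~\ref{threshold} for elementary abelian $2$-groups.
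\end{rem}

\section{The Proofs}

From now on $G$ is a finite abelian $p$-group, written additively, and $v$ is the $p$-adic valuation with $v(p) = 1$. We take $E_n$ to be the Lubin--Tate spectrum of the Honda formal group over $\FF_{p^n}$, with its action of the extended Morava stabilizer group $\GG_n$. Extending scalars to $\overline{\FF}_p$ is injective on $\pi_0$, so \eqref{redshift} holds for this form of $E_n$ as well.

The ring $E_n^0(BG)$ is reduced, and it is finite free over $\pi_0(E_n)$ \cite[\S\S5--6]{HKR00}. The map $\Sph_{K(n)} \to E_n$ is $K(n)$-locally descendable \cite[Proposition 10.10]{Mat16}, so the kernel of $\pi_0(\Sph_{K(n)}^{BG}) \to E_n^0(BG)$ consists of nilpotent elements (see \cite[\S2]{Mat18}). We may thus regard
\begin{equation}\label{invariants}
    \Burn_n(G) \subseteq E_n^0(BG)^{\GG_n}.
\end{equation}

Let $f \colon Y \to BG$ be a map of $\pi$-finite $p$-spaces. A tuple $g \in G^n$ determines a map $(S^1)^n \to BG$, and we define the \textit{mark} $m_f(g)$ to be the homotopy cardinality of the space of its lifts to $Y$. On $\pi$-finite $p$-spaces we have $L^n = \Map(B\ZZ_p^n, -)$, so $m_f$ is invariant under $\GL_n(\ZZ_p)$. Tuples generating the same subgroup lie in the same orbit, so $m_f(g)$ depends only on the subgroup $\langle g \rangle$. For $n \ge 2$, we let $V_f$ be the local system of $K(n-1)$-local $E_{n-1}$-modules on $BG$ given by the homology of the fibers of $f$. Its values are dualizable, or equivalently perfect \cite[Proposition 10.11]{Mat16}.

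\begin{prop}\label{averages}
    Let $n \ge 2$. For every subgroup $H \le G$,
    \[
        \int_{BH} |f|_{E_n} = \dim\big((V_f)_{hH}\big) = \frac{1}{|H|}\sum_{g \in H^n} m_f(g),
    \]
    where the orbits are formed $K(n-1)$-locally.
\end{prop}

\begin{proof}
    Put $Y_H = Y \times_{BG} BH$. Integration is compatible with base change and composition \cite[\S3.1]{CSY22}, so the first term is $|Y_H|_{E_n}$. The second is $\dim(Y_H \otimes E_{n-1})$. By \eqref{redshift}, both are equal to $|L^nY_H|$. Finally, the fiber of
    \[
        L^nY_H \too L^nBH \simeq H^n \times BH
    \]
    over $g$ has homotopy cardinality $m_f(g)$, and each component of the base has homotopy cardinality $1/|H|$.
\end{proof}

\begin{cor}\label{relations}
    Let $n \ge 2$. Every $\ZZ_p$-linear relation among elements $|f|$ in $\Burn_n(G)$, and every $\ZZ$-linear relation among classes $[V_f]$ in $K_0(\Fun(BG,\Perf(E_{n-1})))$, holds also among the functions $m_f$.
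\end{cor}

\begin{proof}
    Let $d$ be the corresponding linear combination of the functions $m_f$. Integration over $BH$ is $\ZZ_p$-linear, and the dimension of the $H$-orbits is additive in cofiber sequences. In either case, Proposition~\ref{averages} gives $\sum_{g \in H^n} d(g) = 0$ for all $H$. As $d(g)$ depends only on $\langle g \rangle$, induction on the order of $\langle g \rangle$ shows that $d = 0$.
\end{proof}

We need the marks of two kinds of maps.

\begin{lem}\label{marks}
    \
    \begin{enumerate}
        \item If $f$ is the cover $BK \to BG$, so that $|f| = \sigma_n(G/K)$ in $\Burn_n(G)$, then
        \[
            m_f(g) = [G:K]\, 1_K(g_1) \cdots 1_K(g_n).
        \]
        \item Let $q$ be a power of $p$ and let $f$ be the fiber of a map $\omega \colon BG \to B^{d+1}C_q$. Then $m_f(g) = q^{\binom{n-1}{d}}$ if $g^*\omega = 0$ in $H^{d+1}((S^1)^n; \ZZ/q)$, and $m_f(g) = 0$ otherwise.
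    \end{enumerate}
\end{lem}

\begin{proof}
    In (1), the space of lifts is the set $(G/K)^{\langle g \rangle}$. In (2), it is the space of nullhomotopies of $g^*\omega$. If non-empty, this is equivalent to $L^nB^dC_q$, whose homotopy cardinality is $q$ to the power $\sum_{i=0}^d (-1)^{d-i}\binom{n}{i} = \binom{n-1}{d}$.
\end{proof}

The next lemma bounds the iterated differences of the functions $1_K$. Its cyclic case is a weak form of the congruences of Fleck and Weisman \cite{Wei77}. We write
\[
    e_i := p^{i-1}(p-1), \qquad e := e_5.
\]

\begin{lem}\label{differences}
    Let $Q$ be a finite abelian group of exponent dividing $p^5$, let $I \subseteq \ZZ[Q]$ be the augmentation ideal, and let $\delta \colon \ZZ[Q] \to \ZZ$ be the coefficient of the identity element. For every $b \ge 1$ and $z \in I^b$,
    \[
        \tfrac{1}{2}\, v(|Q|) + v(\delta(z)) \ge b/e.
    \]
\end{lem}

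\begin{proof}
    Write $Q$ as a product of non-trivial cyclic groups with generators $t_j$. The ideal $I^b$ is additively spanned by the products $\prod_j (t_j - 1)^{a_j}$ with $\sum_j a_j \ge b$, and $\delta$ of such a product is $\prod_j \delta((t_j-1)^{a_j})$. It therefore suffices to show that in $R = \ZZ[t]/(t^{p^i} - 1)$, for $1 \le i \le 5$ and $a \ge 0$, we have
    \begin{equation}\label{cyclic}
        i/2 + v\big(\delta((t-1)^a)\big) \ge a/e.
    \end{equation}

    Put $d = p^{i-1}$ and let $J \subseteq R$ be the ideal generated by $t^d - 1$ and $(t-1)^d$. The polynomial $(t^{p^i}-1)/(t^d-1)$ annihilates $t^d - 1$ and is congruent to $(t-1)^{e_i}$ modulo $p$. Hence
    \[
        (t-1)^{e_i}(t^d - 1) \in pJ.
    \]
    Since $(t-1)^d \equiv t^d - 1$ modulo $p$ and $e_i \ge d$, it follows that $(t-1)^{e_i}(t-1)^d \in pJ$ as well. Thus $(t-1)^{e_i}J \subseteq pJ$, and for $a \ge d$ the element $(t-1)^a$ is divisible by $p^{\lfloor (a-d)/e_i \rfloor}$. In particular, for all $a \ge 0$,
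    \[
        v\big(\delta((t-1)^a)\big) \ge \max(0,\, a/e_i - 2).
    \]
    For $i \ge 4$ this gives \eqref{cyclic}, since $i/2 \ge 2$ and $e_i \le e$. For $i \le 3$, put $s = a/e$, so that $a/e_i \ge p^2s \ge 4s$. The left hand side of \eqref{cyclic} is then at least $\max(\frac12,\, 4s - \frac32)$, which is at least $s$.
\end{proof}

We can now construct the counterexamples.

\begin{proof}[Proof of Theorem~\ref{unbounded} and Corollary~\ref{ritter-segal}]
    Put $q = p^5$. For an integer $b \ge 1$ to be chosen later, let $G$ be the free $\ZZ/q$-module on $u_1, \dots, u_b, w_1, \dots, w_b$, with dual basis $x_i, y_i \in H^1(BG; \ZZ/q)$. Let $f$ be the fiber of
    \[
        \omega = \sum_{i=1}^b x_iy_i \colon BG \too B^2C_q.
    \]
    By Lemma~\ref{marks}(2), the mark $m_f(g)$ is $q^{n-1}$ if $\langle g \rangle$ is isotropic for the standard alternating form on $G$, and is $0$ otherwise. By Corollary~\ref{relations}, both statements (the second with $n = m+1$) follow once we show that $p^Nm_f$ is not a $\ZZ_p$-linear combination of the marks of the covers $BK \to BG$.

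    For $S \subseteq \{1,\dots,b\}$, write $u_S = \sum_{i \in S} u_i$ and $w_S = \sum_{i \in S} w_i$. Since $n \ge 2$, we can define a linear functional on functions $\psi \colon G^n \to \ZZ_p$ by
    \[
        \mu(\psi) := \sum_{S,T \subseteq \{1,\dots,b\}} (-1)^{|S|+|T|}\, \psi(u_S, w_T, 0, \dots, 0).
    \]
    If $\psi$ is the mark of $BK \to BG$, then by Lemma~\ref{marks}(1), computing in the group ring of $Q = G/K$,
    \[
        \mu(\psi) = |Q| \cdot \delta\Big(\prod_{i=1}^b (1 - [u_i])\Big) \cdot \delta\Big(\prod_{i=1}^b (1 - [w_i])\Big).
    \]
    Applying Lemma~\ref{differences} to both products, we get
    \begin{equation}\label{burnside-bound}
        v(\mu(\psi)) \ge 2b/e.
    \end{equation}
    The same bound follows for every $\ZZ_p$-linear combination of such marks.

    On the other hand, the alternating form takes the value $|S \cap T|$ on $(u_S, w_T)$, so
    \[
        m_f(u_S, w_T, 0, \dots, 0) = q^{n-2} \sum_{\zeta^q = 1} \zeta^{|S \cap T|}.
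    \]
    For each $\zeta$, the alternating sum over $S$ and $T$ is a product of $b$ factors, each equal to $1 - 1 - 1 + \zeta$. Therefore
    \[
        \mu(m_f) = q^{n-2}s_b, \qquad s_b := \sum_{\zeta^q = 1} (\zeta - 1)^b.
    \]
    Fix a primitive $q$-th root of unity $\zeta_0$, so that $v(\zeta_0 - 1) = 1/e$. The $q-1$ numbers $\zeta - 1$ with $\zeta \ne 1$ are distinct. Inverting their Vandermonde matrix expresses $(\zeta_0 - 1)^b$ as a linear combination of $s_b, \dots, s_{b+q-2}$, with coefficients independent of $b$. Hence there is a constant $C$ such that $v(s_b) \le b/e + C$ for infinitely many $b$. For these values of $b$,
    \[
        v(\mu(p^Nm_f)) \le N + 5(n-2) + C + b/e.
    \]
    Choosing one of them large enough, this is smaller than the bound in \eqref{burnside-bound}.
\end{proof}

We turn to upper bounds on $\Burn_n(G)$, for which we recall the character theory of \cite[\S\S5--6]{HKR00}. Choose $k \ge 1$ with $p^kG = 0$. Let $\Gamma$ be the $p^k$-torsion of the formal group of $E_n$, a finite flat group scheme over $\pi_0(E_n)$, and put $G^* = \Hom(G, \ZZ/p^k)$. Then $E_n^0(BG)$ is the ring of functions on $\Hom(G^*, \Gamma)$.

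Let $D$ be the ring classifying Drinfeld bases of $\Gamma$. It is a domain, finite free over $\pi_0(E_n)$, with commuting actions of $\GG_n$ and $\GL_n(\ZZ/p^k)$, and the invariants of the latter are $\pi_0(E_n)$. The universal basis turns each $g \in G^n$ into a $D$-point of $\Hom(G^*, \Gamma)$. Every $x \in E_n^0(BG)$ thus has a character
\[
    \chi_x \colon G^n \too D.
\]
The character is $\GL_n(\ZZ/p^k)$-equivariant, and the assignment $x \mapsto \chi_x$ is injective and $\GG_n$-equivariant. By \cite[Theorem D]{HKR00}, the character of $\sigma_n(G/K)$ is the mark in Lemma~\ref{marks}(1).

\begin{prop}\label{criterion}
    Taking characters gives an isomorphism
    \[
        E_n^0(BG)^{\GG_n} \simeq \Ch_n(G).
    \]
\end{prop}

\begin{proof}
    We first check that $D^{\GG_n} = \ZZ_p$. We have $\pi_0(E_n)^{\GG_n} = \ZZ_p$ by \cite[Lemma 1.33]{BG18}, so the characteristic polynomial of an element $c \in D^{\GG_n}$ has coefficients in $\ZZ_p$. Hence $c$ is a locally constant function on the geometric generic fiber of $\mathrm{Spf}(D)$ over $W(\FF_{p^n})$. By a theorem of Strauch \cite{Str08}, the components of this space form a torsor for $(\ZZ/p^k)^\times$, on which the (non-extended) stabilizer group acts through the reduced norm, and in particular transitively. So $c$ is constant. It is therefore fixed by $\GL_n(\ZZ/p^k)$, and lies in $\pi_0(E_n)^{\GG_n} = \ZZ_p$.

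    It follows that the character of an invariant class is $\ZZ_p$-valued and $\GL_n(\ZZ/p^k)$-invariant. That is, it has the form $g \mapsto \varphi(\langle g \rangle)$ for a $\ZZ_p$-valued function $\varphi$ on the subgroups of rank at most $n$. Conversely, let $\varphi$ be any such function. The marks of the orbits $G/K$, for $K$ of rank at most $n$, form a triangular basis of the $\QQ_p$-valued functions on these subgroups. Hence $\varphi$ is the character of a unique element
    \[
        x_\varphi \qin E_n^0(BG)[1/p],
    \]
    and this element is $\GG_n$-invariant. We have to show that $x_\varphi$ is integral if and only if $\varphi \in \Ch_n(G)$.

    Let $\Omega$ be an algebraic closure of the fraction field of $\pi_0(E_n)$, and let $\cO \subseteq \Omega$ be a valuation ring dominating the localization of $\pi_0(E_n)$ at the prime ideal $(p)$. We have
    \[
        \cO \cap \pi_0(E_n)[1/p] = \pi_0(E_n).
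    \]
    Since $E_n^0(BG)$ is free, $x_\varphi$ is integral if and only if it lies in $\cO \otimes_{\pi_0(E_n)} E_n^0(BG)$.

    The ring $\cO$ is strictly henselian. The coefficient of $t^p$ in the $p$-series is not divisible by $p$, so over the residue field of $\cO$ the connected part of the $p$-divisible group of $E_n$ has height and dimension $1$. By Cartier duality, the identity component of $\Gamma_\cO$ is therefore $\mu_{p^k}$, while its \'etale quotient is constant. The subgroup $\mu_{p^k}(\cO)$ of $\Gamma(\cO) = \Gamma(\Omega) \simeq (\ZZ/p^k)^n$ is a direct summand, and any complement splits the connected--\'etale sequence. Thus
    \[
        \Gamma_\cO \simeq (\ZZ/p^k)^{n-1} \times \mu_{p^k},
        \qquad
        \cO \otimes_{\pi_0(E_n)} E_n^0(BG) \simeq \prod_{G^{n-1}} \cO[G^*].
    \]
    Choose a basis of $\Gamma(\Omega)$ adapted to this splitting, and use the resulting map $D \to \Omega$ to view characters as $\Omega$-valued. The ring on the right then consists of the functions on $G^n$ which, for each value of the first $n-1$ variables, are $\cO$-linear combinations of characters in the last one.

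    Finally, the function $g \mapsto \varphi(\langle B, g \rangle)$ is $\ZZ_p$-valued and invariant under multiplying $g$ by units, so its Fourier coefficients lie in $\QQ_p$. They belong to $\cO$ if and only if they belong to $\ZZ_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
    The embedding is given by \eqref{invariants} and Proposition~\ref{criterion}. Assume that $p$ is odd and $2p-2 > n^2$. We show that every invariant class comes from $\Sph_{K(n)}$.

    Let $\mu_{p-1} \subseteq \ZZ_p^\times$ act on $G$ by scalars and put $Z = B(G \rtimes \mu_{p-1})$, so that $E_n^*(Z)$ is the ring of scalar-invariants in $E_n^*(BG)$. A central element $\zeta \in \mu_{p-1} \subseteq \GG_n$ acts on $E_n^0(BG)$ as the scalar $\zeta^{\pm 1}$ does. Consequently, $E_n^0(Z)$ contains all the $\GG_n$-invariant classes, and $\zeta$ acts on $E_n^{-2j}(Z)$ as multiplication by $\zeta^{\pm j}$. Now consider the spectral sequence of \cite{DH04},
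    \[
        H^s(\GG_n; E_n^{-t}(Z)) \Longrightarrow \pi_{t-s}(\Sph_{K(n)}^Z).
    \]
    By the above, it vanishes unless $2p-2$ divides $t$, so the first possible differential is $d_{2p-1}$. Our assumptions imply $p - 1 > n$, so it also vanishes for $s > n^2$ (see \cite[Theorem 6.2.10]{Rav86}). Hence every class with $s = t = 0$ is a permanent cycle. Restricting a lift along $BG \to Z$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}]
    Let $G = C_p^r$. Assume first that $r \le n+1$, with $p$ arbitrary. By Theorem~\ref{generic}, it suffices to show that every $\varphi \in \Ch_n(G)$ is given by the marks of an element of $\Burn(G)$.

    We use the classical criterion that a function $\varphi$ on \textit{all} subgroups comes from $\Burn(G)$ provided that
    \begin{equation}\label{congruence}
        \sum_{g \in G/B} \varphi(\langle B, g \rangle) \equiv 0 \pmod{[G:B]}
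        \qquad \text{for all } B \le G.
    \end{equation}
    Indeed, the marks of each orbit satisfy \eqref{congruence}. If $B$ has maximal order in the support of $\varphi$, then \eqref{congruence} says that $[G:B]$ divides $\varphi(B)$, so we can subtract a multiple of $G/B$ and continue downwards.

    For $\varphi \in \Ch_n(G)$ and $B$ of rank at most $n-1$, the congruence \eqref{congruence} says that the trivial character has integral multiplicity in $g \mapsto \varphi(\langle B, g\rangle)$, so it holds. Restricting this function to subgroups of order $p$ shows that $\varphi(\langle B, g \rangle) \equiv \varphi(B)$ modulo $p$, so all values of $\varphi$ are congruent modulo $p$. If $r = n+1$, we extend $\varphi$ by $\varphi(G) := \varphi(0)$. In all cases the remaining subgroups $B$ have index $1$ or $p$, and \eqref{congruence} holds for them because $\varphi$ is constant modulo $p$.

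    Now let $p$ be odd and $r \ge n+2$. Choose a basis $u_1, \dots, u_r$ of $G$ with dual basis $\xi_i \in H^1(BG; \FF_p)$, and let $f$ be the fiber of
    \[
        \omega = (\xi_1\xi_2 + \xi_3\xi_4)\, \xi_5 \cdots \xi_{n+2} \colon BG \too B^nC_p.
    \]
    By Lemma~\ref{marks}(2), the mark $m_f(g)$ is $p$ if $g^*\omega = 0$, and $0$ otherwise. We evaluate it on the tuples $g = (x, y, u_5, \dots, u_{n+2})$ with $x, y \in \langle u_1, \dots, u_4 \rangle = \FF_p^4$. For these, $g^*\omega$ is the fundamental class multiplied by
    \[
        \beta(x,y) := x_1y_2 - x_2y_1 + x_3y_4 - x_4y_3.
    \]

    Suppose that $|f| = \sum_K c_K\, \sigma_n(G/K)$ with $c_K \in \ZZ_p$. By Corollary~\ref{relations}, the same relation holds among the marks. Modulo $p^2$, only subgroups of index at most $p$ contribute to it, and reducing modulo $p$ shows that $p$ divides $c_G$. Dividing by $p$, we obtain an identity of $\FF_p$-valued functions
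    \[
        1 - \beta(x,y)^{p-1} = c + \sum_{\lambda} c_\lambda \big(1 - \lambda(x)^{p-1}\big)\big(1 - \lambda(y)^{p-1}\big),
    \]
    where $\lambda$ runs over the linear forms on $\FF_p^4$. Subtracting the values at $(x,0)$ and $(0,y)$ and adding the value at $(0,0)$ leaves
    \[
        -\beta(x,y)^{p-1} = \sum_\lambda c_\lambda\, \lambda(x)^{p-1}\lambda(y)^{p-1}.
    \]
    Both sides have degree less than $p$ in each coordinate, so they are equal as polynomials. For multi-indices $I$ and $J$ of total degree $p-1$, the coefficient of $x^Iy^J$ on the right is
    \[
        \binom{p-1}{I}\binom{p-1}{J} \sum_\lambda c_\lambda \lambda^{I+J}.
    \]
    The multinomial coefficients are units, so whether this vanishes depends only on $I + J$. However, the monomials
    \[
        x_1^{p-2}x_3\, y_2^{p-2}y_4
        \qquad \text{and} \qquad
        x_1^{p-2}x_2\, y_2^{p-3}y_3y_4
    \]
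    have the same $I+J$. The first appears in $\beta^{p-1}$ with coefficient $p-1$, while the second does not appear, as it involves $y_3$ but not $x_4$. This contradiction shows that $|f|$ is not in the image of $\sigma_n$.
\end{proof}

\section{Acknowledgements}

The method of computing a cardinality as a dimension one height down, and the formula \eqref{redshift}, are taken from \cite{BMCSY24}. The passage to the height $1$ locus in Proposition~\ref{criterion} is modeled on Stapleton's transchromatic characters \cite{Sta13}. The congruences \eqref{congruence} and the sparseness argument in the proof of Theorem~\ref{generic} are standard.

\begin{thebibliography}{BMCSY25}

\bibitem[BG18]{BG18}
I.~Bobkova and P.~G. Goerss, \emph{Topological resolutions in $K(2)$-local homotopy theory at the prime $2$}, J. Topol. 11 (2018).

\bibitem[BGS22]{BGS22}
P.~J. Bonventre, B.~J. Guillou and N.~J. Stapleton, \emph{On the $KU_G$-local equivariant sphere}, arXiv:2204.03797.

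\bibitem[BMCSY24]{BMCSY24}
S.~Ben-Moshe, S.~Carmeli, T.~M. Schlank and L.~Yanovski, \emph{Chromatic cardinalities via redshift}, Int. Math. Res. Not. (2024), arXiv:2310.00275.

\bibitem[BMCSY25]{BMCSY25}
S.~Ben-Moshe, S.~Carmeli, T.~M. Schlank and L.~Yanovski, \emph{Descent and cyclotomic redshift for chromatically localized algebraic $K$-theory}, J. Amer. Math. Soc. 38 (2025).

\bibitem[Car84]{Car84}
G.~Carlsson, \emph{Equivariant stable homotopy and Segal's Burnside ring conjecture}, Ann. of Math. 120 (1984).

\bibitem[CSY22]{CSY22}
S.~Carmeli, T.~M. Schlank and L.~Yanovski, \emph{Ambidexterity in chromatic homotopy theory}, Invent. Math. 228 (2022).

\bibitem[CY21]{CY21}
S.~Carmeli and A.~Yuan, \emph{Higher semiadditive Grothendieck--Witt theory and the $K(1)$-local sphere}, arXiv:2109.12233.

\bibitem[DH04]{DH04}
E.~S. Devinatz and M.~J. Hopkins, \emph{Homotopy fixed point spectra for closed subgroups of the Morava stabilizer groups}, Topology 43 (2004).

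\bibitem[Gan06]{Gan06}
N.~Ganter, \emph{Orbifold genera, product formulas and power operations}, Adv. Math. 205 (2006).

\bibitem[HKR00]{HKR00}
M.~J. Hopkins, N.~J. Kuhn and D.~C. Ravenel, \emph{Generalized group characters and complex oriented cohomology theories}, J. Amer. Math. Soc. 13 (2000).

\bibitem[HL13]{HL13}
M.~J. Hopkins and J.~Lurie, \emph{Ambidexterity in $K(n)$-local stable homotopy theory}, preprint (2013).

\bibitem[Lur19]{Lur19}
J.~Lurie, \emph{Elliptic cohomology III: Tempered cohomology}, preprint (2019).

\bibitem[Mat16]{Mat16}
A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016).

\bibitem[Mat18]{Mat18}
A.~Mathew, \emph{Examples of descent up to nilpotence}, arXiv:1701.01528.

\bibitem[Rav86]{Rav86}
D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press (1986).

\bibitem[Rit72]{Rit72}
J.~Ritter, \emph{Ein Induktionssatz f\"ur rationale Charaktere von nilpotenten Gruppen}, J. Reine Angew. Math. 254 (1972).

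\bibitem[Seg72]{Seg72}
G.~Segal, \emph{Permutation representations of finite $p$-groups}, Quart. J. Math. Oxford 23 (1972).

\bibitem[Sta13]{Sta13}
N.~Stapleton, \emph{Transchromatic generalized character maps}, Algebr. Geom. Topol. 13 (2013).

\bibitem[Str00]{Str00}
N.~P. Strickland, \emph{$K(n)$-local duality for finite groups and groupoids}, Topology 39 (2000).

\bibitem[Str08]{Str08}
M.~Strauch, \emph{Geometrically connected components of Lubin--Tate deformation spaces with level structures}, Pure Appl. Math. Q. 4 (2008).

\bibitem[Szy13]{Szy13}
M.~Szymik, \emph{The chromatic filtration of the Burnside category}, Math. Proc. Cambridge Philos. Soc. 154 (2013).

\bibitem[Wei77]{Wei77}
C.~S. Weisman, \emph{Some congruences for binomial coefficients}, Michigan Math. J. 24 (1977).

\end{thebibliography}

\end{document}
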